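# Closed-form traveling waves of the generalized Bretherton equation with arbitrary real exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all closed-form traveling waves of the generalized Bretherton equation, for all real exponents $n>m\ge1$ and all values of the coefficients. Closed form allows linear differential equations, abelian functions and arbitrary algebraic differential equations of order at most two. No single-valuedness is assumed. Every such wave belongs to one of 21 explicit families.

## 1. Introduction

Meromorphic solutions of an autonomous differential equation can often be classified by means of their Laurent series [1, 2]. Kudryashov, Sinelshchikov and Demina [3] applied this approach to the generalized Bretherton equation
$$u_{tt}+k_1u_{xx}+k_2u_{xxxx}+k_3u^m+k_4u^n=0,\qquad k_2k_4\ne0. \tag{1}$$
After renaming the constants, a traveling wave $u=y(z)$, $z=x-C_0t$, satisfies
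$$y_{zzzz}-\sigma y_{zz}=f(y),\qquad f=\gamma y^n+\delta y^m,\quad\gamma\neq0. \tag{2}$$
The coefficients are complex and $n>m\ge1$ are real. If $\delta=0$ we put $m=1$. One integration gives
$$8y_zy_{zzz}-4y_{zz}^2-4\sigma y_z^2=H(y),\qquad H=h_{n+3}y^{n+1}+h_{m+3}y^{m+1}+h_2, \tag{3}$$
where $dH/dy=8f$ and $h_2$ is arbitrary.

The main theorem of [3] states that for $m=1$ and $\sigma\delta\ne0$ elliptic solutions exist only at $n=2,3,5$. Its proof lets each residue of $y_z/y$ occur at most once per period parallelogram, although the Laurent series contain free coefficients. Four pairs $(n,m)$ with $m\neq1$ are also examined there. All meromorphic solutions are known for odd cubic and odd quintic $f$ [4, 5], and ansatz methods give particular waves [6, 7]. For $\sigma=0$ and integer exponents, Eq. (2) is a higher-order Briot–Bouquet equation, whose meromorphic solutions are described in [8, 9, 10]. These works either fix the form of the solution or assume that it is meromorphic.

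Here we remove both restrictions and let both exponents vary. Section 2 shows that every closed-form solution satisfies a first-order equation. Section 3 lists all such equations, and Sections 4–6 prove that the list is complete.

Section 2 follows the method of Nishioka and Umemura for the first Painlevé equation [11, 12]. The unknown $y_z^2=G(y)$ was used for fourth-order waves by Kichenassamy and Olver [13]. Bounding the degree of a first-order equation by counting series at infinity is Demina's method [14].

## 2. Reduction of exact solutions of Eq. (2) to the first order

A *solution* is a nonconstant, nonvanishing holomorphic solution in a disc, with a chosen branch of $\log y$. We call it *exact* if it lies in the last member of a chain $\mathbb C=K_0\subset\dots\subset K_l$ of differential fields of meromorphic functions in a disc, where each extension either has transcendence degree at most two or is strongly normal. The first kind includes adjoining Painlevé transcendents. The second includes solving linear equations of any order and substituting into abelian functions [15].

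Put
$$q=\tfrac{n+3}2>2,\qquad d=n-m.$$
Let $\Lambda$ be the additive group generated by $1,m,q$. A solution is *of the first order* if $y_z$ is algebraic over $\mathbb C(y^\Lambda)$.

With $y_z^2=G(y)$ and primes denoting $d/dy$, Eq. (3) becomes
$$4GG''-G'^2-4\sigma G=H. \tag{4}$$
For a series $G=\sum g_ay^a$ this is the system
$$E_N:\qquad\sum_{a+b=N}Q(a,b)g_ag_b-4\sigma g_{N-2}=h_N.$$
The sum is over ordered pairs, $h_N=0$ for $N\notin\{2,m+3,n+3\}$, and
$$Q(a,b)=2a(a-1)+2b(b-1)-ab=\tfrac34(a+b)^2-2(a+b)+\tfrac54(a-b)^2.$$
Note that $Q(a,b)>0$ if $a+b>8/3$ or if $\max(a,b)\ge2$.

**Theorem 1.** *Every exact solution of Eq. (2) is of the first order.*

We begin with a planar system.

**Lemma 1.** *For $q>2$ the only irreducible invariant algebraic curve of*
$$\dot\xi=4\xi\eta,\qquad\dot\eta=\eta^2-(6q-4)\xi\eta+q(3q-4)(1-\xi^2) \tag{5}$$
*is $\xi=0$.*

*Proof.* Let $\Psi=0$ be another one, of degree $N$, with $\dot\Psi=(c_0+c_1\xi+c_2\eta)\Psi$. Put $t=3q-4>2$. The top form of $\Psi$ is a product of invariant lines of the quadratic part, $\xi^l(\eta+q\xi)^i(\eta+(q-\frac43)\xi)^j$. Hence
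$$c_2=N+3l,\qquad -c_1=it+j(t+4).$$
Restriction to $\xi=0$ gives $c_2=\deg\Psi(0,\eta)\le N$, so $l=0$.

The singular points $(\pm1,0)$ have eigenvalues $\pm\lambda,\pm\bar\lambda$, where $\lambda^2+2(t+2)\lambda+8qt=0$. The ratio $\lambda/\bar\lambda$ is not real. By Poincaré's linearization theorem, exactly two invariant branches pass through each point. Each branch lying on $\Psi=0$ contributes one of the eigenvalues to the value of the cofactor there.

Subtracting the two values of the cofactor gives $2c_1=e\lambda+e'\bar\lambda$ with $e,e'\in\{0,1,2\}$. Since $c_1$ is real, $e=e'$ and
$$it+j(t+4)=e(t+2).$$
As $t>2$, this forces $e=2$ and $N<4$. But then both points are double points of the curve, and intersection with the line $\eta=0$ gives $N\ge4$. $\Box$

*Proof of Theorem 1.* Suppose $y$ is not of the first order. Let $\rho$ be the rank of $\Lambda$ and let $F=\mathbb C(y^\Lambda,y_z,y_{zz})$. For a differential field $K\supset\mathbb C$ put $\tau(K)=\operatorname{trdeg}_KKF$. We claim that
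$$\tau(K)=\rho+2\quad\text{or}\quad\tau(K)\le\rho-1. \tag{6}$$
We may take $K$ algebraically closed. Denote its derivation by $\partial$.

If the powers $y^a$, $a\in\Lambda$, are linearly dependent over $K$, differentiate a shortest relation. This gives $y_z\in K(y^\Lambda)$, so $\tau(K)\le\rho-1$. Assume now that they are independent.

*The value $\tau(K)=\rho$ is impossible.* In this case $y_z$ lies in the algebraically closed field of Hahn series in decreasing real powers of $y$ over $K$, with derivation $\partial+y_z\,d/dy$. By (3) its leading exponent exceeds $1$, so terms containing $\partial$ are of lower order. Thus $G=g_qy^q+\dots$ with $Q(q,q)g_q^2=h_{2q}$.

Each later coefficient $g_b$ first enters (3) with the factor $2Q(q,b)g_q\ne0$. So there is no first coefficient outside $\mathbb C$. Expanding the algebraic relation for $y_z$ in a $\mathbb C$-basis of $K$ then shows that $y$ is of the first order.

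*The value $\tau(K)=\rho+1$ is impossible.* In this case $u=y_z$ and $v=y_{zz}$ satisfy a single irreducible relation $\Phi\in K[y^\Lambda][u,v]$. We normalize its least exponent of $y$ to be $0$. Then $X\Phi=M\Phi$ for some $M$ in the same ring, where
$$X=u\,\partial+u^2\partial_y+uv\,\partial_u+\tfrac18(4v^2+4\sigma u^2+H)\,\partial_v.$$
Give $y,u,v$ the weights $1,q/2,q-1$. The parts of top weight satisfy $X_0\Phi_0=M_0\Phi_0$, where $X_0$ is obtained by dropping $\partial,\sigma,\delta,h_2$. The substitution
$$u^2=cy^q\xi,\qquad2v=cy^{q-1}(q\xi+\eta),\qquad c^2Q(q,q)=h_{2q}$$
turns $\Phi_0(y,u,v)\Phi_0(y,-u,v)$ into a power of $y$ times a Darboux polynomial of (5). Lemma 1 holds over $K$ by the Nullstellensatz. Therefore $\Phi_0$ is a multiple of $y^au^b$, and $M_0=au^2/y+bv$.

All exponents of $y$ in $X\Phi$ exceed $-1$. The same then holds for $M$, so $a=0$. Setting $u=0$ in $X\Phi=M\Phi$ shows that the nonzero polynomial $\Phi|_{u=0}$ has degree $2b$ in $v$. Comparing weights gives $2b(q-1)\le bq/2$, so $b=0$. Then $\Phi\in K$, a contradiction. This proves (6).

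We have $\tau(\mathbb C)\ge\rho$, and hence $\tau(\mathbb C)=\rho+2$. By (6), an extension of transcendence degree at most two preserves this value.

Let $L/K$ be strongly normal, and take a copy $L'$ of $L$ algebraically independent from $LF$ over $K$. Then $\tau(L')=\tau(K)$. By strong normality, $LL'$ is generated over $L'$ by finitely many constants, which we adjoin one at a time. So $\tau(K)=\rho+2$ implies $\tau(L)\ge\tau(LL')=\rho+2$.

Thus $\tau(K_l)=\rho+2$ for every chain, and $y\notin K_l$. $\Box$

## 3. Exact solutions of Eq. (2) at any $n$ and $m$

The scalings $z\mapsto\lambda z$ and $\log y\mapsto\log y+\mu$ let us make the leading coefficient of $G$ equal to $1$ and give a nonzero $\sigma$ any convenient value. Then
$$\gamma=(n+1)(n+3)(3n+1)/32.$$

**Theorem 2.** *A solution of Eq. (2) is exact if and only if, after scaling, it satisfies $y_z^2=G(y)$ with the data of one of the following rows.*

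| | $(n,m)$ | $G$ | $\sigma$ | $\delta$ |
|---|---|---|---|---|
| 1 | $(n,1)$ | $y^q+y^2$ | $(q-1)^2+1$ | $-(q-1)^2$ |
| 2 | $(2m-1,m)$ | $y^{m+1}$ | $1$ | $-\frac{m+1}2$ |
| 3 | $(2m-1,m)$ | $y^{m+1}+y^2$ | $1$ | $\frac{m^2(m+1)}2$ |
| 4 | $(\frac53,1)$ | $y^{4/3}(y^{2/3}+1)^{3/2}+y^2+y^{4/3}$ | $\frac{25}9$ | $\frac{59}{36}$ |
| 5 | $(2,1)$ | $Y^{5/2}+4Y^2+5tY^{3/2}+16tY$ | $13$ | $\frac{105}{16}(c+2t)-36$ |
| 6 | $(3,1)$ | $y^3+y^2+3ty+2t$ | $5$ | $\frac{27}2t-4$ |
| 7 | $(3,1)$ | $(y^2-t)^{3/2}+y^2-t$ | $5$ | $-\frac{27}4t-4$ |
| 8 | $(5,1)$ | $y^4+y^2+t$ | $10$ | $12t-9$ |
| 9 | $(2,\frac32)$ | $y^{5/2}+7y^2+8y^{3/2}+4y$ | $10$ | $\frac{255}{16}$ |
| 10 | $(\frac73,\frac53)$ | $y^{8/3}+9y^2+\frac{81}{28}y^{4/3}$ | $10$ | $32$ |
| 11 | $(3,2)$ | $y^3+3ty^2-2t(t-1)y+t(t-1)^2$ | $3$ | $\frac92(5t-1)$ |
| 12 | $(5,3)$ | $y^4+6ty^2-3t(t-1)$ | $6$ | $120t-12$ |
| 13 | $(5,3)$ | $y(y^2-t)^{3/2}+y^2-t$, $\ t^2=\frac43$ | $10$ | $-30t$ |
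| 14 | $(5,4)$ | $y^4+4y^3-8y^2+8y-4$ | $-20$ | $120$ |
| 15 | $(9,7)$ | $y^6+y^4+ty^2+\frac4{15}(1+2t)$, $\ 125t^2+8t=16$ | $8+26t$ | $120$ |
| 16 | $(n,1)$ | $y^q$ | $0$ | $0$ |
| 17 | $(2m+3-2s,m)$ | $y^q+y^s$, $\ s\in\{0,1,\frac43\}$ | $0$ | $\frac{m+1}4Q(q,s)$ |
| 18 | $(2,1)$ | $Y^{5/2}+5Y^{3/2}$ | $0$ | $\frac{105}{16}(c+2)$ |
| 19 | $(3,1)$ | $(y^2-1)^{3/2}$ | $0$ | $-\frac{27}4$ |
| 20 | $(3,2)$ | $y^3+3y^2-2y+1$ | $0$ | $\frac{45}2$ |
| 21 | $(5,3)$ | $y^4+6y^2-3$ | $0$ | $120$ |

*The parameter $t\in\mathbb C$ is free unless restricted. In rows 5 and 18, $Y=y+c$, where respectively*
$$35c^2+(140t-384)c+25t^2-768t=0\qquad\text{and}\qquad7c^2+28c+5=0.$$

Substitution into (4) verifies each row. In row 17 we have the second-order algebraic equation $2yy_{zz}=qy_z^2+(s-q)y^s$. Every other row takes the form $v_z^2=R(v)$, with $R$ a polynomial of degree at most four, in the following variable.

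| rows | 1–3, 16 | 4 | 5, 18 | 7, 13, 19 | 9 | 10 | 15 | others |
|---|---|---|---|---|---|---|---|---|
| $v$ | $y^{q-2}$ | $(y^{2/3}+1)^{1/2}$ | $Y^{1/2}$ | $y+(y^2-t)^{1/2}$ | $y^{1/2}$ | $y^{2/3}$ | $y^2$ | $y$ |

Here $t=1$ in row 19. So all the listed solutions are exact. The polynomial $R$ has a multiple root in rows 1–4. It has simple roots in rows 5–15, for generic $t$ when $t$ is free. This gives the following extension of the theorem of [3].

**Corollary.** *Let $\sigma\ne0$. Every exact solution has $y_z/y$ meromorphic in $\mathbb C$. Solutions with $y_z/y$ elliptic exist, for suitable coefficients, exactly when $(n,m)$ is one of*
$$(2,1),\ (3,1),\ (5,1),\ (2,\tfrac32),\ (\tfrac73,\tfrac53),\ (3,2),\ (5,3),\ (5,4),\ (9,7).$$

**Remark 1.** Row 4 is absent from [3]. After scaling it is the odd solitary wave
$$y=\frac{\sinh^3z}{\cosh^6z},\qquad y_{zzzz}+50y_{zz}=531y-3024y^{5/3}.$$

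**Remark 2.** Row 1 and solutions with $n=2,3,5$ and integer $m$ occur in [3–5], as does the case $n=7/3$ of row 17. The main assertion of Theorem 2 is the completeness of the list.

By Theorem 1, it remains to find all algebraic solutions $G$ of (4). A *generalized polynomial* is a finite sum $\sum c_ay^a$ with real exponents. Put
$$\ell(a)=4g_2\big((a-1)^2+1\big)-4\sigma.$$
The terms of $E_{a+2}$ that contain $g_2$ or $\sigma$ add up to $\ell(a)g_a$ if $a\ne2$, and to $\ell(1)g_2$ if $a=2$.

**Lemma 2.** *Let $y$ be of the first order.*

*(i) Either $G$ is a generalized polynomial, or it has exactly two branches $A\pm B$, where $A$ and $B^2$ are generalized polynomials and $\deg A<\deg B=q$.*

*(ii) Expand a branch at $y=0$, with lowest exponent $s$. If $s<2$, then $s=0$, $1$ or $\frac43$. Put respectively $\Lambda_s=\mathbb Z$, $\frac12\mathbb Z$, $\frac23\mathbb Z$. The first exponent outside $\Lambda_s$, if there is one, is $m+3-s$ or $n+3-s$.*

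*(iii) Let $\delta\ne0$, and let $d<q-2$ or $\sigma=0$. We can scale so that $g_q=1$ and $g_{q-d}=-1$ in the expansion at infinity. Its exponents above $2$ (above $2-q$ if $\sigma=0$) have the form $q-jd$. In this range the numbers $v_j=-g_{q-jd}$, $j\ge2$, satisfy*
$$2v_j=\sum_{i=1}^{j-1}\Big(1-\frac{5i(j-i)d^2}{Q_j}\Big)v_iv_{j-i},\qquad Q_j=Q(q,q-jd). \tag{7}$$
*All summands are positive as long as $2q-jd>8/3$.*

*Proof.* (i) As in Section 2, a series solution at infinity is determined by the sign of $g_q$. So $G$ has at most two conjugates over the fraction field of generalized polynomials. As a function of $\log y$ it has no poles, because $Q(k,k)\ne0$ for $k<0$. By Ritt's theorem [16], an entire quotient of exponential sums is an exponential sum.

(ii) For $s<2$, equation $E_{2s}$ reads $s(3s-4)g_s^2=h_{2s}$. For the first exponent $a\notin\Lambda_s$, equation $E_{s+a}$ reads $2Q(s,a)g_sg_a=h_{s+a}$, and $Q(s,a)\ne0$.

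(iii) Use $E_{2q-jd}$ and the identity $Q(q-id,q-(j-i)d)=Q_j-5i(j-i)d^2$. $\Box$

We record the first equations at the origin. For $s=\frac43$ they give
$$h_2=0,\qquad10g_2=9\sigma,\qquad\tfrac{112}9g_{4/3}g_{8/3}=h_4+\tfrac9{25}\sigma^2. \tag{8}$$
For $s=1$, with $p=g_{3/2}$, they give
$$\begin{gathered}h_2=-g_1^2,\qquad3p^2=-16(g_2-\sigma)g_1,\qquad10g_1g_{5/2}=-(5g_2-4\sigma)p,\\18g_1g_3=h_4-\tfrac{16}5(g_2-\sigma)(10g_2-7\sigma).\end{gathered} \tag{9}$$

## 4. Exact solutions at $\sigma\neq0$ in the case of one branch

Let $G$ be a generalized polynomial with $g_q=1$. Since $\sigma\ne0$:

$(*)$ *$\ell$ has at most one zero in $[1,\infty)$, and it has none in $(1,\infty)$ if $\ell(1)g_2=0$.*

### 4.1. The case $d\ge q-2$

The equations $E_N$ with $N>q+2$ show that $q$ is the only exponent above $2$. If $s\ge2$, then $h_4=\ell(1)g_2$ and $h_{q+2}=\ell(q)$. One of these must vanish, which gives rows 1–3.

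Let $s<2$. If $q+s>4$, then $h_{q+s}\ne0$. Hence $h_4=h_{q+2}=0$, contrary to $(*)$. So $q+s\le4$, and by Lemma 2(ii) the pair $(s,q)$ is one of
$$(\tfrac43,\tfrac83),\quad(1,\tfrac52),\quad(1,3),\quad(0,3),\quad(0,4).$$

- For $q=\frac83$ we have $h_{14/3}=\ell(\frac83)\ne0$. So $h_4=0$, and (8) gives row 10.
- For $q=\frac52$, either $h_4=0$ or $h_{9/2}=\ell(\frac52)=0$. Then (9) gives row 9, or row 5 with $c=0$.
- For $q=3$, if $p\ne0$ then $\ell(\frac32)=0$ and $h_{9/2}\ne0$. Hence $h_5=\ell(3)=0$, contrary to $(*)$. So $G$ is a cubic, with $24g_0+\ell(1)g_1=0$, $h_4=18g_1+\ell(1)g_2$ and $h_5=\ell(3)$. This gives rows 6 and 11.
- For $q=4$, if $g_1\ne0$ we get in the same way $\ell(1)=\ell(4)=0$. So $g_1=0$, $h_4=48g_0+\ell(1)g_2$ and $h_6=\ell(4)$. This gives rows 8 and 12.

### 4.2. The case $d<q-2$

Now $h_N=0$ for $2<N\le q+2$. We normalize as in Lemma 2(iii). The exponents above $2$ are $q,q-d,\dots,e=q-Jd$ with $J\ge1$, and all their coefficients except $g_q$ are negative. If $s<2$, all exponents lie in $\Lambda_s$.

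**Step 1: all exponents lie in $2+d\mathbb Z$.** Suppose $e<2+d$. Then $E_{q+2}$ gives $\ell(q)=0$, so $\ell(a)/g_2<0$ for $1\le a<q$. Next, $E_{q+2-d}$ gives $g_{2-d}/g_2<0$.

Since $d,e\in\Lambda_s$, this leaves $(s,d)=(0,2)$ or $(1,1)$, with $e=2+d/2$. Equation $E_{2q-2d}$ gives $g_{q-2d}<0$, also when $J=1$. Now $E_{q+2-2d}$ reads
$$\ell(q-2d)g_{q-2d}-2Q(s,q-d)g_s=0.$$
Both terms are positive multiples of $g_2$, a contradiction. Thus $e=2+d$.

If $s\ge2$, then $E_4$ and $E_{e+2}$ contradict $(*)$. If $2-d<s<2$, then $E_{e+s}$ has a single nonzero term. Hence $s\le2-d$. For $(s,d)=(0,2)$ and $(1,1)$, equation $E_{q+2-d/2}$ gives $g_{2-d/2}=0$. In the second case (9) then gives $g_3=0$, which is false. We are left with
$$(s,d)=(0,2),\ (\tfrac43,\tfrac23)\quad(r=1),\qquad(s,d)=(0,1),\ (1,\tfrac12)\quad(r=2),$$
where $r=(2-s)/d$.

**Step 2: $J\le r$.** Suppose $J>r$. Put
$$a_i=2+id,\qquad x_i=-g_{a_i},\qquad c_{ki}=2Q(a_{-k},a_{i+k}).$$
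Then $x_1,\dots,x_J>0$, $x_J=1$ and $x_{J+1}=-1$. For $i\ge0$ the numbers $c_{ki}$ are positive and increase with $i$. For $1\le i\le J+1$, equation $E_{4+id}$ is
$$\ell(a_i)x_i=\sum_{k=1}^rc_{ki}x_{-k}x_{i+k}+S_i. \tag{10}$$
Here $S_i\ge0$ involves only $x_1,\dots,x_J$, and $S_{J+1}>0$. Equations $E_4$ and, for $r=2$, $E_{4-d}$ are
$$\ell(1)x_0=\sum_{k=1}^rc_{k0}x_{-k}x_k,\qquad\ell(a_{-1})x_{-1}=2Q(s,a_1)x_{-2}x_1. \tag{11}$$

We first determine the signs. From (10) with $i=J+1$,
$$\ell(a)=-S_{J+1}+4x_0\big((q-1)^2-(a-1)^2\big).$$
The equations with $J-r<i\le J$ express each $x_{-k}$ as a real decreasing affine function of $x_0$ that is positive at $x_0=0$. The equation with $i=J-r$ then shows that $x_0$ is real and positive. So $\ell$ is strictly decreasing on $[1,\infty)$.

If $\ell(a_{J-r})\le0$, the same equations make all $x_{-k}$ positive, and (10) fails at $i=J-r$. Hence $\ell>0$ on $[1,a_{J-r}]$. Now (11) gives $x_{-k}>0$ for $1\le k\le r$. Also $\sigma=-x_0-\ell(1)/4<0$.

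Next we bound the ratios. Let $0\le i<r$ and $j=J+1-i\ge3$. Since $d\le2$,
$$Q_j\ge2j^2d^2+4jd+4\ge(2j^2+2j+1)d^2\ge\tfrac{25}2(j-1)d^2.$$
Keeping the two extreme terms of (7) gives $x_i\ge\frac35x_{i+1}$. For $i=0$ we use $E_{q+2}$, which is (7) with the extra positive term $-4\sigma/Q_j$. Thus $x_k/x_0\le(5/3)^k$ for $k\le r$. Equation (7) also gives $x_{J-1}\le\frac12$, and $x_{J-2}\le x_{J-1}$ when $r=2$.

It follows that
$$c_{k0}\frac{x_k}{x_0}\le c_{k,J-r}\frac{x_{J-r+k}}{x_{J-r}},\qquad1\le k\le r.$$
For $r=1$ this holds because $\frac53<2$. For $r=2$ it holds because $c_{11}/c_{10}\ge\frac{12}7>\frac53$ and $2c_{21}/c_{20}\ge\frac{28}9>\frac{25}9$. By (10) and (11) we get $\ell(1)\le\ell(a_{J-r})$, although $\ell$ is strictly decreasing.

**Step 3: the six remaining cases.**

*Let $s=0$, $d=2$, $q=6$.* Scale to $g_6=g_4=1$. The equations
$$\ell(6)=-32,\qquad120g_0+\ell(4)=0,\qquad48g_0+\ell(1)g_2=0$$
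give row 15.

*Let $s=0$, $d=1$, $q=4$.* Scale to $g_4=g_3=1$. The equations
$$\ell(4)=-15,\quad40g_1+\ell(3)=0,\quad48g_0+18g_1+\ell(1)g_2=0,\quad24g_0+\ell(1)g_1=0$$
give $g_2=-\frac12$, $g_1=\frac18$, $g_0=-\frac1{64}$. After rescaling this is row 14.

*Let $s=0$, $d=1$, $q=5$.* Here $g_4=-1$ and $g_3=-w$ with $w=\frac{16}{37}$. Write $\ell(1)=16wx$. Then $E_7,E_6,E_5$ give
$$g_2=-\tfrac w4(x+3),\qquad g_1=\tfrac w{370}(37x-177),\qquad g_0=\tfrac w{148}(17x-45).$$
Equations $E_3$ and $E_4$ become
$$148x^2-963x+675=0,\qquad2960x^2+19647x-31347=0.$$
The second has one negative root and one root in $(1,2)$. The first has neither.

*Let $s=\frac43$, $q=\frac{10}3$.* Scale to $\sigma=10$. Equations $E_{14/3}$ and $E_{16/3}$ give $g_{4/3}g_{8/3}=72$, while (8) gives $\frac{81}{28}$.

*Let $s=1$, and $q=3$ or $\frac72$.* Scale to $\sigma=1$ and put $x=g_2$. By (9), $p\ne0$ and $x\ne1$. Equations $E_{9/2}$ and $E_5$ give
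$$280g_1^2g_{7/2}=p\,\varphi,\qquad315g_1^2g_4=4(x-1)\psi,$$
where $\varphi=385x^2-616x+240$ and $\psi=490x^2-735x+272$. So $\psi(x)=0$, and $\psi$ is irreducible over $\mathbb Q$. For $q=3$ we also need $\varphi(x)=0$, which is impossible. For $q=\frac72$, equation $E_{11/2}$ is
$$15(29x-4)\varphi+1792(5x-4)(x-1)(10x-7)=0.$$
It must hold at both roots of $\psi$. At the root in $(0.8,0.9)$ both terms are negative.

## 5. Exact solutions at $\sigma\ne0$ in the case of two branches

For $G_\pm=A\pm B$, Eq. (4) splits into
$$2AB''-A'B'+2(A''-\sigma)B=0, \tag{12}$$
$$H=(4AA''-A'^2-4\sigma A)+(4BB''-B'^2). \tag{13}$$
By (13), $B^2$ has no simple zeros at $y\ne0$. By (12), the top term of $A$ is $\sigma y^2/((q-1)^2+1)$. If this were all of $A$, then $B$ would be a generalized polynomial. So $A$ has a second exponent $2-\varepsilon$, and $\varepsilon\in\{\frac12,\frac23,1,2\}$ by Lemma 2(ii).

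By (12), the second exponent of $B$ at infinity is $q-\varepsilon$. Hence that of $y^2(4BB''-B'^2)$ is $2q-\varepsilon$. By (13), this number is $m+3$, or else it is $4$ and $m=1$. In both cases $d=\varepsilon$.

Now expand both branches at the origin. Their coefficients above the exponent $2$ are opposite. The numbers $x_\pm=g_2^\pm/\sigma$ satisfy
$$S:=x_++x_-=\frac2{(q-1)^2+1}\in(0,1). \tag{14}$$

### 5.1. The case $d=2/3$

One branch, say $G_+$, has $s=\frac43$. So $h_2=0$ and $x_+=\frac9{10}$. By (9) and (14), $G_-$ has neither $s=1$ nor $s=\frac43$.

If $G_-$ has $s=0$, then $g_{8/3}^+=g_{10/3}^+=0$. By (8), $m=1$ and $n=\frac53$. But $E_{14/3}$ then gives $h_{n+3}=0$. So $G_-$ has $s\ge2$.

Suppose $m>1$. Then $E_4$ and (14) give $x_-=0$, so $(q-1)^2=\frac{11}9$. By (8), $G_-$ begins with $y^{8/3}$, whence $h_{14/3}\ne0$. This makes $q$ rational, a contradiction.

Thus $(n,m)=(\frac53,1)$, and we scale to $A=y^2+cy^{4/3}$, $g_q=1$. The solution of (12) with exponent $\frac43$ at the origin is $B=y^{4/3}(y^{2/3}+c)^{3/2}$. Since $G_-$ has no term $y^{4/3}$, we get $c=1$. This is row 4.

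### 5.2. The case $d=1/2$

One branch, say $G_+$, has $s=1$ and $p_+\ne0$. Then $h_2\ne0$, so $G_-$ has $s=1$ or $s=0$. We exclude both.

*Let $G_-$ have $s=1$.* By (9), $g_1^-=\omega g_1^+$ with $\omega=\pm1$. Comparing the values of $g_{5/2}^2$ gives
$$\chi(x_-)=\omega\chi(x_+),\qquad\chi(x)=(x-1)(5x-4)^2.$$
If $\omega=-1$, the last equation of (9) and (14) give $x_+=x_-\in(0,\frac12)$, where $\chi\ne0$. So $\omega=1$. If $x_+=x_-$, then $p_+=-p_-$ and $A$ has no term $y^{3/2}$. So $x_+\ne x_-$, and therefore
$$x_+x_-=S^2-\tfrac{13}5S+\tfrac{56}{25}.$$
Adding the last equations of (9) for the two branches gives
$$h_4=-\tfrac85\sigma^2\big(10S^2-35S+\tfrac{154}5\big)\ne0.$$
Hence $(n,m)=(\frac32,1)$, and all exponents of $B$ at the origin lie in $\frac12\mathbb Z$. As $B^2$ has no simple zeros, $B=y^{3/2}(y^{1/2}+c)^{3/2}$. Its coefficients satisfy $6B_{3/2}B_{5/2}=B_2^2$. On the other hand, (9) gives
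$$B_{3/2}B_{5/2}=-\tfrac4{75}\sigma^2(5S-8)(5S-9),\qquad B_2^2=-\tfrac1{100}\sigma^2(5S-8)(15S-28).$$
So $S=\frac85$ or $S=\frac{52}{29}$, contrary to (14).

*Let $G_-=c_0+c_1y+c_2y^2+\dots$ with $c_0\ne0$.* Write $g_a$ for the coefficients of $G_+$. By Lemma 2(ii), $g_{5/2}=g_{7/2}=0$. By (9) we may scale to $\sigma=5$, $g_2=p=4$, $g_1=3$. Then
$$h_4=54g_3-16,\qquad h_{9/2}=72g_3.$$
If $g_3=0$, then $m=1$, $n=\frac32$ and $h_{n+3}=0$. So $g_3\ne0$, and $(n,m)$ is $(2,\frac32)$ or $(\frac32,1)$.

Equations $E_5,E_{11/2}$ for $G_+$ and $E_{9/2}$ for $G_-$ give
$$h_5=120g_4+60g_3,\qquad91c_0g_4=108g_3.$$
Equations $E_2,E_3,E_4$ for $G_-$ then become
$$c_1^2=9+(8c_2-20)c_0,\qquad6c_0g_3=(c_2-5)c_1,\qquad9g_3\big(c_1+\tfrac{561}{91}\big)=2(c_2-1)(c_2-4).$$

For $(2,\frac32)$ we have $c_2=-\frac{12}{13}$ by (14), and $g_3=\frac8{27}$. The third equation gives $0<c_1<1$ and the second gives $c_0<0$. The first then gives $c_1^2>9$, a contradiction.

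For $(\frac32,1)$ we have $c_2=-\frac4{41}$ and $c_0=-\frac{216}{91}$. By the first equation $c_1^2$ is rational but not a rational square. The other two then make $c_1$ rational, a contradiction.

### 5.3. The cases $d=1$ and $d=2$

Now $A$ is a quadratic polynomial. The exponents of (12) at the origin are $0,1$ or $0,\frac32$. By Lemma 2(ii), $B$ cannot contain both $y^0$ and $y^{3/2}$. So $B^2$ is an ordinary polynomial of degree $n+3$. It is not a square, it has no simple zeros, and its zeros of odd order are zeros of $A$.

If $A$ is a multiple of $Y^2$ with $Y=y+c$, $c\ne0$, then $B=Y^q$, $n$ is even and $m=n-1$. Since $f''$ is a multiple of $Y^{n-2}$, we get $n=2$.

Otherwise choose an affine variable $x=\cos\theta$ in which $A$ is a multiple of $x^2-1$, and put $\nu=q-1$. Equation (12) becomes
$$(1-x^2)B_{xx}+xB_x+(\nu^2-1)B=0.$$
Its derivative is Chebyshev's equation for $B_x$. Since $B_x^2$ is a polynomial, $B_x$ is a multiple of $\cos\nu\theta$ or of $\sin\nu\theta$. By (13), up to an even quadratic polynomial, $H$ is a multiple of
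$$\tfrac12(3\nu^2+1)T_{n+1}-x\,dT_{n+1}/dx,$$
where $T_{n+1}$ is the Chebyshev polynomial.

Thus $f''$ is a multiple of $\kappa U-xU_x$, where $U=d^3T_{n+1}/dx^3$ and $\kappa=\frac12(3\nu^2-5)>\deg U$. Summing over the positive zeros $x_i$ of $U$, we have
$$\frac{xU_x}U=\deg U+\sum_i\frac{2x_i^2}{x^2-x_i^2}.$$
This function takes the value $\kappa$ once between consecutive $x_i$ and once beyond the last. So all zeros of $f''$ are simple, and $m\le3$. Hence $n\le5$.

- For $n=2$, $B=Y^{3/2}(Y+5t)$ and $A$ vanishes at $Y=0$. Equations (12), (13) and $f(0)=0$ give row 5.
- For $n=3$, $B^2$ is a multiple of $A^3$ and $f$ is odd in $x$. This forces $m=1$ and gives row 7.
- For $n=4$, $f$ is a multiple of $624x^4-660x^2+bx+71$ for some $b$. The case $m=2$ needs a zero constant term. The case $m=3$ needs a multiple of $x^4-6x_0^2x^2+8x_0^3x-3x_0^4$. Both are impossible.
- For $n=5$ we have $m=3$, and $A$ and $B^2$ are even. So $B=y(y^2-t)^{3/2}$, and (13) gives row 13.

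## 6. Exact solutions of Eq. (2) in the case $\sigma=0$

Now $-G$ also solves (4). So $D=G^2$ is a generalized polynomial, and so is
$$P=G'^2=\frac{D'^2}{4D}=\frac{2D''-H}5.$$
In particular, $D$ has no simple zeros at $y\neq0$.

Let $\delta\ne0$, and normalize as in Lemma 2(iii). Above the exponent $2$,
$$D=y^{2q}-2y^{m+3}+\sum_{j\ge2}D_jy^{2q-jd},\qquad D_j=\frac{5d^2}{Q_j}\sum_{i=1}^{j-1}i(j-i)v_iv_{j-i}. \tag{15}$$
Here $D_j>0$ if $2q-(j-1)d>8/3$. The positive exponents of $P=\sum P_ky^k$ lie in the progression $n+1-jd$. We have
$$P_{n+1}=q^2,\qquad P_{m+1}=-2q(q-d),$$
and $P_k=\frac25(k+1)(k+2)D_j>0$ for the other members $k\ge1$ of the progression.

If $\delta=0$ and $h_2\ne0$, the same computation with $d$ replaced by $n+1$ gives $D$ the negative exponent $4-2q$. This contradicts Lemma 2(ii). So $\delta=0$ gives row 16, and from now on $\delta\ne0$.

### 6.1. The case $s>0$ or $g_2=0$

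If $s\ge2$, then $D=y^{2q}-2y^{m+3}$, which has simple zeros.

If $s=1$ and $p\ne0$, then by (9) the coefficients of $y^{5/2},y^3,y^{7/2}$ in $D$ are $2g_1p$, $\frac58p^2$ and $pg_2$. So $d=\frac12$, and all three are positive by (15). But the product of the first and third is $-\frac{24}{25}$ times the square of the second.

In the remaining cases $G=G^0+gy^{m+3-s}+\dots$ with $g\ne0$, where $G^0=g_sy^s$ or $G^0=g_0+g_1y$. If $g_0g_1\ne0$, the first positive exponent of $P$ is $m+2$. Then $d=1$ and $P_{m+1}=0$, which is false.

Hence $D=g_s^2y^{2s}-2y^{m+3}+y^{2q}$. It divides the squares of the two binomials $yD'-2sD$ and $yD'-2qD$. Comparing the differences between highest and lowest exponents gives $m+3-2s=d$, and shows that $D$ is the square of a binomial. This is row 17.

### 6.2. The case $s=0$, $g_2\ne0$

Let $G^0$ be the power series with the same $g_0,g_1$ that solves (4) with $H=h_2$. Put $P^0=(G^{0\prime})^2=\sum\pi_ky^k$. Then
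$$P=P^0+\frac{g_1h_{m+3}}{2(m+2)g_0}\,y^{m+2}+\dots, \tag{16}$$
and $P-P^0=O(y^{m+3})$ if $g_1=0$.

The series $G^0$ corresponds to a cubic polynomial $y(z)$. After an affine change of $z$ we have $y+\beta=z^3-3\mu z$, and $P^0$ is a multiple of $z^2$. With $\alpha=\beta^2-4\mu^3$, the expression
$$(y^2+2\beta y+\alpha)P^{0\prime\prime}+(y+\beta)P^{0\prime}-\tfrac49P^0$$
is therefore constant. This gives
$$\alpha(k+1)(k+2)\pi_{k+2}+\beta(k+1)(2k+1)\pi_{k+1}+(k^2-\tfrac49)\pi_k=0,\qquad k\ge1. \tag{17}$$
Here $\pi_1=4g_1g_2$ and $\pi_2=4g_2^2-g_1^2g_2/g_0$ do not both vanish. So no two consecutive $\pi_k$, $k\ge1$, vanish.

*Let $g_1=0$.* Then $\beta=0$ and $P^0$ is even. By (17), all ratios $\pi_{k+2}/\pi_k$ with even $k\ge2$ are nonzero and have the same argument.

If $m>1$, comparison of exponents shows that $m$ is odd and $d=2$. The signs of the $P_k$ then force $m=3$. So $D$ is the square of an even quartic, which gives row 21.

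If $m=1$, then $P=q^2y^{n+1}+P_2y^2$ with $n\ge3$. Its nonzero roots are simple, so they are triple zeros of $D$. Hence $3(n-1)\le n+3$, so $n=3$. This gives row 19.

*Let $g_1\ne0$.* Then $1$ is an exponent of $P$. So $d\le m$, the numbers $m$ and $d$ are integers, and $d\le2$.

Suppose $d=2$. Then $m$ is even and $\pi_2=0$. If $m\ge4$, then $\pi_4=0$, so $\beta=0$. By (17), $P_3/P_1$ and $P_{m+1}/P_{m-1}$ then have the same sign, which is false. If $m=2$, scale to $g_0=g_2=1$, $g_1=2$. Then $\pi_3=-\frac43$ and $\pi_4=2$. The expansion at infinity gives the scale-invariant ratio $h_5/P_3=\frac{55}{21}$. By (16), $P_4=2-\frac{55}{63}\ne0$, a contradiction.

Suppose $d=1$ and $m\ge3$, so that $q\ge\frac72$. We have
$$2Q_2-Q_3=3q^2-7q>0,\qquad Q_2Q_4-Q_3^2=3q^2+32q-96>0.$$
By (7), the first inequality gives $v_3<2v_2^2$. Therefore
$$\frac{D_2D_4}{D_3^2}=\frac{6v_3+4v_2^2}{16v_2^2}\cdot\frac{Q_3^2}{Q_2Q_4}<1.$$
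Equations (17) with $k=m-1$ and $k=m-2$ have the form
$$-\alpha U_1+\beta+w_{m-1}\frac{D_3}{D_2}=0,\qquad\alpha U_2+\beta+w_{m-2}\frac{D_4}{D_3}=0.$$
Here $U_1,U_2>0$, and $w_k=\dfrac{k^2-4/9}{(2k+1)(k+3)}$ is positive and increasing. Hence $\alpha>0$ and $\beta<0$.

Put $\kappa=\alpha g_1/(\beta g_0)$. Use (17) with $k=m$, formula (16), and $h_{m+3}=-2(q-1)(3q-4)$. They show that $\kappa$ is real and that $\kappa(3q-4)>2(2m+1)q$. So $\kappa>4$.

At the point $z_0$ where the cubic $y(z)$ vanishes, we have $g_1/g_0=2y_{zz}/y_z^2$. If $\mu=0$, this gives $\kappa=\frac43$. Otherwise, with $\zeta=z_0^2/\mu$,
$$\kappa=\frac{4(\zeta-4)}{3(\zeta-3)},\qquad\frac\alpha{\beta^2}=\frac{(\zeta-1)^2(\zeta-4)}{\zeta(\zeta-3)^2}.$$
Now $\kappa>4$ forces $\frac52<\zeta<3$, and then $\alpha<0$. This is a contradiction.

Only $(n,m)=(2,1)$ and $(3,2)$ remain, with $D$ a polynomial without simple zeros. In degree five, $D=Y^3(Y+b)^2$ for some $b$, which gives row 18. In degree six, $D$ is the cube of a quadratic or the square of a cubic. A cube makes $f$ odd about some point, which is impossible for $m=2$. A square gives row 20. This completes the proof of Theorem 2. $\Box$

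## 7. Conclusion

We have classified the closed-form traveling waves of the generalized Bretherton equation for all real $n>m\ge1$ and all coefficients. A wave outside the 21 families cannot be obtained from linear equations, abelian functions and algebraic differential equations of order at most two.

For $\sigma\ne0$, elliptic waves occur at exactly nine pairs of exponents. Three of these are the pairs with $m=1$ in the theorem of [3]. The pairs $(2,\frac32)$, $(\frac73,\frac53)$, $(9,7)$ and the odd solitary wave at $(\frac53,1)$ do not appear there. Exponents $m<1$ are not covered by our results.
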